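# Buhovsky's theorem on the $C^0$ flux conjecture without Lagrangian rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhovsky proved that $\Gamma_0\subseteq\Gamma_{top}+\overline{\Gamma^e_{top}}$ for every closed symplectic manifold. The main step is an area estimate, which he derived from Gromov's or Chekanov's theorem on Lagrangian submanifolds. We prove this estimate directly, using a commutator and Brouwer's fixed point theorem. The same argument gives his second theorem, the $C^0$ Lipschitz estimate for the flux. The only deep input that remains is the existence of one contractible periodic orbit, and in many cases this too is unnecessary.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. Fix a Riemannian metric on $M$ and a norm on $H^1(M;\mathbb R)$. Write $d$ for the uniform distance between maps $M\to M$.

The *flux* of a piecewise smooth path $h=(h_t)_{t\in[0,1]}$ of smooth maps $M\to M$ is the class $\operatorname{Flux}(h)\in H^1(M;\mathbb R)$ whose value on a loop $\gamma$ is the $\omega$-area of the cylinder $(t,s)\mapsto h_t(\gamma(s))$. We use it only when $h_0$ and $h_1$ are symplectomorphisms, in which case it is well defined by Stokes' theorem. It is additive under concatenation and vanishes on Hamiltonian isotopies.

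Following [LMP, B], consider these subgroups of $H^1(M;\mathbb R)$. All isotopies and loops of maps start at the identity.

- $\Gamma$ consists of the fluxes of loops of symplectomorphisms.
- $\Gamma_0$ consists of the fluxes of symplectic isotopies whose endpoint is a $C^0$ limit of Hamiltonian diffeomorphisms.
- $\Gamma_{top}$ consists of the fluxes of loops $(\ell_t)$ of smooth maps $M\to M$.
- $\Gamma^e_{top}$ consists of the fluxes of those loops of maps whose orbit $t\mapsto\ell_t(x)$ is contractible for one, and hence every, $x\in M$.

The $C^0$ flux conjecture says that $\operatorname{Ham}(M,\omega)$ is $C^0$-closed in $\operatorname{Symp}_0(M,\omega)$, or equivalently that $\Gamma_0=\Gamma$. Lalonde, McDuff and Polterovich [LMP] proved that $\Gamma_0\subseteq\Gamma_{top}$ when $M$ is Lefschetz. Buhovsky proved the following general result.

**Theorem 1** ([B, Theorem 1.3]). *For every closed connected symplectic manifold,*
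$$\Gamma_0\subseteq\Gamma_{top}+\overline{\Gamma^e_{top}}.$$

The main difficulty is to show that a thin cylinder between a loop and its image under a $C^0$-small symplectomorphism has small symplectic area. We prove this in the following form.

**Theorem 2.** *There are $\varepsilon,C>0$ with the following property. Let $h=(h_t)$ be a smooth path of maps $M\to M$ from the identity to a symplectomorphism $\theta$, with $d(h_t,\mathrm{id})<\varepsilon$ for all $t$. Then*
$$|\operatorname{Flux}(h)|\le C\,d(\theta,\mathrm{id}).$$

The case in which every $h_t$ is a symplectomorphism is [B, Theorem 1.6], which has a separate proof there.

### Previous proofs

Buhovsky thickens the loop to a Lagrangian torus and transplants the image of this torus into a model space. He then applies either Chekanov's displacement energy bound [C] or, following a suggestion of Seyfaddini, Gromov's theorem that a closed exact Lagrangian in a cotangent bundle meets the zero section [G].

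Related estimates for Lagrangians are due to Benci and Sikorav, to Buhovsky and Opshtein [BO], and to Membrez and Opshtein [MO]; see [MO] for the history. These also rest on holomorphic curves. The generating function argument of [PPS] requires a Lagrangian isotopy to the zero section inside the cotangent bundle, and no such isotopy is given here.

### What is new

The contribution is the proof of Theorem 2. We take a Hamiltonian flow that carries a small ball once around the loop, and form its commutator with $\theta$. The commutator has a uniformly small Hamiltonian, and its action at the centre of the ball is exactly the area we want to bound. The centre is also the only point that the commutator sends to its antipode. An elementary lemma, proved in full in Section 2, therefore bounds this action.

Thus Brouwer's theorem replaces the theorems of Gromov and Chekanov, and no Lagrangian submanifold is needed. The estimate uses no holomorphic curves, capacities or spectral invariants. This one estimate yields both theorems of [B].

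The passage from Theorem 2 to Theorem 1 is a shortened form of Buhovsky's argument.

### Results used

Besides elementary analysis and topology, we use two published results. Both are also used in [B].

**(N) Neighbourhoods of circles.** Any two embedded parametrized circles in symplectic $2n$-manifolds have symplectomorphic neighbourhoods, by a map matching the parametrizations. This is the isotropic neighbourhood theorem [W, Lecture 5], since every symplectic vector bundle over a circle is trivial.

**(F) One contractible orbit.** Every Hamiltonian isotopy $(\chi_t)_{t\in[0,1]}$ of a closed symplectic manifold has a point $x$ for which $t\mapsto\chi_t(x)$ is a contractible loop. This follows from the solution of the homological Arnold conjecture [FO, LT], and is stated in this form in [LMP, §1.2].

We do not remove (F) in general. It is used once, at the end of Section 4. It is not used for Theorem 2, for the inclusion $\Gamma_0\subseteq\overline{\Gamma_{top}}$, or for Theorem 1 when $[\omega]$ is rational or $\pi_1(M)$ has finite centre.

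## 2. A trajectory with antipodal endpoints

On $\mathbb C^n$, let $\langle\cdot,\cdot\rangle$ be the real Euclidean inner product and put $\lambda_z(v)=\frac12\langle iz,v\rangle$. Then $d\lambda$ is the standard symplectic form.

A smooth compactly supported function $G:[0,1]\times\mathbb C^n\to\mathbb R$ generates an isotopy $f_t$ by the equation $\dot z=i\nabla G_t(z)$. The *action* of a path $z:[0,1]\to\mathbb C^n$ is
$$A(z)=\int_0^1\Big(\tfrac12\langle iz,\dot z\rangle-G_t(z)\Big)\,dt .$$
Let $S_G(x)$ be the action of the trajectory $t\mapsto f_t(x)$. The function $S_G$ has compact support. Cartan's formula gives $\frac{d}{dt}f_t^*\lambda=f_t^*d\big(\lambda(i\nabla G_t)-G_t\big)$, so
$$dS_G=f_1^*\lambda-\lambda. \tag{1}$$

**Lemma 3.** *There is a point $x\in\mathbb C^n$ with $f_1(x)=-x$ and $|S_G(x)|\le\max|G|$.*

The proof is a simple case of the classical saddle point method with Galerkin approximation; compare [R, HZ]. The antiperiodic boundary condition makes the quadratic part of $A$ nondegenerate.

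*Proof.* Put $\delta=\max|G|$, and let $\|\cdot\|$ be the norm of $L^2([0,1],\mathbb C^n)$. For $N\ge1$, let $E_N$ be the finite-dimensional space of paths
$$z(t)=\sum_{m\text{ odd},\ |m|\le N}a_me^{i\pi mt},\qquad a_m\in\mathbb C^n .$$
These paths satisfy $z(1)=-z(0)$. The functions $e^{i\pi mt}$ with $m$ odd form an orthonormal basis of $L^2([0,1],\mathbb C)$. Hence the orthogonal projections $P_N$ onto $E_N$ converge strongly to the identity.

The restriction of $A$ to $E_N$ and its gradient are
$$A(z)=\frac\pi2\sum m|a_m|^2-\int_0^1G_t(z)\,dt,\qquad \nabla A(z)=-i\dot z-P_N\nabla G_t(z).$$
Split $E_N=E^+\oplus E^-$ according to the sign of $m$. Then $A\le\delta$ on $E^-$ and $A\ge-\delta$ on $E^+$.

*An almost critical point.* Let $\eta_s$ be the flow on $E_N$ of the bounded vector field $-\nabla A/\sqrt{1+\|\nabla A\|^2}$. Let $P^-$ be the orthogonal projection onto $E^-$. For $T>0$, the continuous map
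$$E^-\to E^-,\qquad u\mapsto P^-\big(u-\eta_T(u)\big),$$
takes values in the closed ball of radius $T$. By Brouwer's theorem it has a fixed point $u$. This means that $u\in E^-$ and $\eta_T(u)\in E^+$.

Since $A$ does not increase along the flow, $|A(\eta_s(u))|\le\delta$ for $0\le s\le T$. At some point of this flow line, the rate of decrease $\|\nabla A\|^2/\sqrt{1+\|\nabla A\|^2}$ is therefore at most $2\delta/T$. Taking $T$ large, we obtain $z_N\in E_N$ with
$$|A(z_N)|\le\delta,\qquad \big\|\dot z_N-iP_N\nabla G_t(z_N)\big\|\le 1/N. \tag{2}$$

*The limit.* Since $\nabla G$ is bounded, (2) bounds $\|\dot z_N\|$ independently of $N$. We also have
$$|z_N(t)-z_N(s)|\le\|\dot z_N\|\,|t-s|^{1/2},\qquad 2|z_N(0)|=|z_N(1)-z_N(0)|.$$
By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path $z$ with $z(1)=-z(0)$. Along this subsequence, (2) gives $\dot z_N\to i\nabla G_t(z)$ in $L^2$. Hence $\dot z=i\nabla G_t(z)$ and $A(z)=\lim A(z_N)\in[-\delta,\delta]$. Take $x=z(0)$. ∎

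## 3. Proof of Theorem 2

Finitely many embedded loops span $H_1(M;\mathbb R)$. So it suffices to bound $\operatorname{Flux}(h)(\gamma)$ for one embedded loop $\gamma:\mathbb R/\mathbb Z\to M$, with constants depending on $\gamma$.

**A flow around the loop.** By (N), identify a neighbourhood $U$ of $\gamma$ symplectically with an open subset of $\mathbb C^n$, so that
$$\gamma(t)=(e^{2\pi it}-1,0,\dots,0).$$
Choose $H\in C_c^\infty(U)$ equal to $\pi|z_1+1|^2$ near $\gamma$, and let $g_t$ be its flow. Near $\gamma$, this flow rotates $z_1$ about $-1$ through the angle $2\pi t$. Thus $g_t(0)=\gamma(t)$, and $g_1$ is the identity on an open neighbourhood $W\subset U$ of $0$. Fix a closed ball $B\subset W$ with centre $0$ and radius $r>0$.

**The commutator.** The function $H'=H\circ\theta^{-1}$ generates the flow $g'_t=\theta g_t\theta^{-1}$. The isotopy
$$f_t=g_t^{-1}g'_t$$
is generated by $G_t=(H'-H)\circ g_t$. If $C$ is a Lipschitz constant for $H$ on $M$, then
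$$\max|G|=\max|H-H\circ\theta|\le C\,d(\theta,\mathrm{id}). \tag{3}$$

Choose $\varepsilon$ so small that the following hold whenever $d(\theta,\mathrm{id})<\varepsilon$.

- (a) The closed $\varepsilon$-neighbourhood of $\operatorname{supp}H$ in $M$ lies in $U$.
- (b) $\theta(0)\in B$ and $\theta^{-1}(B)\subset W$.
- (c) $|f_1(z)-z|<r$ for all $z\in U$.

Condition (c) can be arranged because $f_1=g_1^{-1}\theta g_1\theta^{-1}$ tends uniformly to the identity as $\theta$ does, and by (a) it is supported in a fixed compact subset of $U$.

By (a), we may extend $H$, $H'$ and $G$ by zero from $U$ to $\mathbb C^n$, and we work there from now on. By (b), the maps $g_1$, $g'_1$ and $f_1$ are all the identity on $B$.

**The action at $0$ is small.** Suppose $f_1(x)=-x$. Then $2|x|<r$ by (c). So $x\in B$, hence $f_1(x)=x$, and hence $x=0$. Lemma 3 and (3) now give
$$|S_G(0)|\le C\,d(\theta,\mathrm{id}). \tag{4}$$

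**The action at $0$ is the flux.** Since $g'_1=g_1f_1$, we have
$$S_{H'}=S_H\circ f_1+S_G .$$
Indeed, both sides have compact support, and by (1) they have the same differential. Also by (1), $S_{H'}$ is constant on $B$, which contains both $0$ and $\theta(0)$. Therefore
$$S_G(0)=S_{H'}(\theta(0))-S_H(0).$$

The trajectory of $0$ under $g_t$ is $\gamma$, on which $H=\pi$. The trajectory of $\theta(0)$ under $g'_t$ is $\theta\circ\gamma$, on which $H'=\pi$. Hence
$$S_G(0)=\int_{\theta\circ\gamma}\lambda-\int_\gamma\lambda=\operatorname{Flux}(h)(\gamma).$$
The last equality is Stokes' theorem for the cylinder $h_t(\gamma(s))$, which lies in $U$ by (a). Together with (4), this proves Theorem 2. ∎

## 4. Proof of Theorem 1

Let $\Phi$ be a symplectic isotopy whose endpoint $\phi$ is the $C^0$ limit of Hamiltonian diffeomorphisms $\psi_k$. Choose Hamiltonian isotopies $\psi_k^t$ ending at $\psi_k$. After discarding finitely many terms, we may assume that $d(\psi_k,\phi)$ is less than the injectivity radius of $M$ for all $k\ge1$.

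Let $h^k$ be the path from the identity to $\psi_k\phi^{-1}$ that moves each point along the shortest geodesic. Form a loop of maps $\ell^k$ by concatenating three paths:

1. the isotopy $\Phi$, from the identity to $\phi$;
2. the path $h^k_t\circ\phi$, from $\phi$ to $\psi_k$;
3. the path $\psi_k^{1-t}$, from $\psi_k$ to the identity.

The map $\phi$ acts trivially on homology, and the third path has zero flux. So Theorem 2 gives
$$\operatorname{Flux}(\ell^k)=\operatorname{Flux}(\Phi)+\operatorname{Flux}(h^k)\longrightarrow\operatorname{Flux}(\Phi). \tag{5}$$

Now fix $k$ and apply (F) to $\chi_t=(\psi_1^t)^{-1}\psi_k^t$. We obtain a point $x$ for which $t\mapsto\chi_t(x)$ is a contractible loop. Contracting this loop shows that the path $\psi_k^t(x)=\psi_1^t(\chi_t(x))$ is homotopic, with fixed endpoints, to the path $\psi_1^t(x)$. In particular $\psi_k(x)=\psi_1(x)$.

The orbits of $x$ under $\ell^k$ and $\ell^1$ therefore have identical first and second parts, and homotopic third parts. So $\ell^k$ followed by the reverse of $\ell^1$ has a contractible orbit, and
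$$\operatorname{Flux}(\ell^k)-\operatorname{Flux}(\ell^1)\in\Gamma^e_{top}. \tag{6}$$
Letting $k\to\infty$ and using (5), we conclude that
$$\operatorname{Flux}(\Phi)\in\operatorname{Flux}(\ell^1)+\overline{\Gamma^e_{top}}\subseteq\Gamma_{top}+\overline{\Gamma^e_{top}}.\qquad ∎$$

**Remark (when (F) is unnecessary).** Formula (5) alone gives $\Gamma_0\subseteq\overline{\Gamma_{top}}$. This proves Theorem 1 whenever $\Gamma_{top}$ is closed. That is the case if $[\omega]$ is rational, since $\Gamma_{top}$ then lies in a lattice.

Statement (F) is also unnecessary if $\pi_1(M)$ has finite centre. The orbit of a base point under a loop of maps is central in $\pi_1(M)$. After passing to a subsequence, all the $\ell^k$ then have the same orbit class, which gives (6).

Buhovsky confirms the $C^0$ flux conjecture for two families: symplectically aspherical manifolds whose fundamental group has trivial centre, and products of a linear symplectic torus with a symplectically atoroidal manifold. The topological computations in [B, §1.1] show that in both families $\Gamma_{top}=\Gamma$ and this group is discrete. For these manifolds the conjecture thus follows from (5), with no use of holomorphic curves.

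## References

[B] L. Buhovsky, *Towards the $C^0$ flux conjecture*, Algebr. Geom. Topol. 14 (2014), 3493–3508; arXiv:1309.1325.

[BO] L. Buhovsky and E. Opshtein, *Some quantitative results in $C^0$ symplectic geometry*, Invent. Math. 205 (2016), 1–56; arXiv:1404.0875.

[C] Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998), 213–226.

[FO] K. Fukaya and K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology 38 (1999), 933–1048.

[G] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[HZ] H. Hofer and E. Zehnder, *Symplectic Invariants and Hamiltonian Dynamics*, Birkhäuser, 1994.

[LMP] F. Lalonde, D. McDuff and L. Polterovich, *On the flux conjectures*, in Geometry, Topology, and Dynamics, CRM Proc. Lecture Notes 15, Amer. Math. Soc., 1998, 69–85; arXiv:dg-ga/9706015.

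[LT] G. Liu and G. Tian, *Floer homology and Arnold conjecture*, J. Differential Geom. 49 (1998), 1–74.

[MO] C. Membrez and E. Opshtein, *$C^0$-rigidity of Lagrangian submanifolds and punctured holomorphic disks in the cotangent bundle*, Compos. Math. 157 (2021); arXiv:1712.06404.

[PPS] G. Paternain, L. Polterovich and K. F. Siburg, *Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry–Mather theory*, Mosc. Math. J. 3 (2003), 593–619.

[R] P. Rabinowitz, *Periodic solutions of Hamiltonian systems*, Comm. Pure Appl. Math. 31 (1978), 157–184.

[W] A. Weinstein, *Lectures on Symplectic Manifolds*, CBMS Regional Conference Series 29, Amer. Math. Soc., 1977.
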